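\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{\textbf{Classification of integrable systems of conservation laws with third-order Hamiltonian operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number of components, we determine which systems of conservation laws with a third-order Hamiltonian operator of differential-geometric type and distinct characteristic speeds are integrable. One non-degenerate higher symmetry, or one non-degenerate entropy, forces the system to be a commutativity equation in a $\mathbb Z_4$-graded semisimple Lie algebra. The indecomposable cases are one family for each simple Lie algebra, an additional series of type $D_{2k}$, and a 60-component family of type $E_8$. We also prove that the WDVV equations and the oriented associativity equations possess, in every dimension, compatible Hamiltonian operators of orders one and three.
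\bigskip

\noindent MSC: 37K05, 37K10, 37K25, 37K30.
\bigskip

\noindent Keywords: Hamiltonian Operator, Monge Metric, Higher Symmetry, Graded Lie Algebra, WDVV Equations.
\end{abstract}

\tableofcontents

\section{Introduction and summary of the main results}
\label{sec:intro}

We consider third-order Hamiltonian operators
\begin{equation}\label{P}
P^{ij}=\partial_x\Big(g^{ij}\partial_x+c^{ij}_ku^k_x+\sum_{a=1}^{l}w^i_{ak}u^k_x\,\partial_x^{-1}\,w^j_{am}u^m_x\Big)\partial_x,\qquad \det g\ne0 .
\end{equation}
The local case $l=0$ goes back to Dubrovin and Novikov \cite{DN}, see \cite{Doyle,Pot,FPV}. Nonlocal tails were studied by Casati, Ferapontov, Pavlov and Vitolo \cite{CFPV}. Much of the interest in these operators comes from the associativity (WDVV) equations, which can be written as systems of conservation laws
\begin{equation}\label{sys}
u_t=V(u)_x,\qquad u\in T=\CC^n,
\end{equation}
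whose flow preserves an operator \eqref{P}. All our considerations are local and complex-analytic. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $\Lambda=V'(u)$ are called the speeds.

Call \eqref{sys} \emph{Hamiltonian} if it preserves a local operator \eqref{P}. Such systems were described in \cite{FPV2} as follows. Put
\[
W=T\oplus\CC p_0\oplus\CC q_0,\qquad p=p_0+u,\qquad q=q_0+V(u).
\]
The system is Hamiltonian if and only if there are an $n$-dimensional space $U$ with a non-degenerate symmetric form $\phi$, and a constant skew-symmetric bilinear map $A\colon W\times W\to U$, such that $A(p,\cdot)\colon T\to U$ is invertible and
\begin{gather}
A(p,q)=0,\label{Apq}\\
\phi(A(a,b),A(c,d))+\phi(A(b,c),A(a,d))+\phi(A(c,a),A(b,d))=0\label{Bianchi}
\end{gather}
for all $a,b,c,d\in W$. The Monge metric of $P$ is then $\phi(A(p,du),A(p,du))$.

For $n\le3$ and distinct speeds, every Hamiltonian system is either linearisable or equivalent to the simplest WDVV equation \cite{FPV2}. For $n\geq 4$ the algebraic problem \eqref{Bianchi} has many more solutions \cite{FM}, and it was stated in \cite{FPV2} that the corresponding systems are not integrable in general. Which of them are integrable has remained an open question, see \cite{VV}. In this paper we answer it for all $n$, assuming as in \cite{FPV2} that the speeds are distinct.

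By a \emph{higher symmetry} of order $d\ge2$ we mean a flow
\begin{equation}\label{sym}
u_\tau=Y=F(u)\,\partial_x^du+\dots
\end{equation}
commuting with \eqref{sys}, where $Y$ is a polynomial in the derivatives of $u$, homogeneous of degree $d$ for $\deg\partial_x^ju=j$. Homogeneity is no restriction, since the homogeneous parts of a polynomial symmetry are symmetries. The symmetry is \emph{non-degenerate} if $\det F\not\equiv0$.

Let $\g$ be a complex semisimple Lie algebra with an automorphism $\sigma$, $\sigma^4=1$. We write $\g_j$ for the eigenspace with eigenvalue $\ii^j$.

\begin{definition}\label{def}
The pair $(\g,\sigma)$ is \emph{admissible} if there is a $\sigma$-invariant Cartan subalgebra $\ft$ such that $\sigma^2=-1$ on $\ft$, and roots from different $\sigma$-orbits have non-proportional restrictions to $\ft_1=\ft\cap\g_1$.

Choose a complement $T$ to $\ft_1$ in $\g_1$, and elements $p_0,q_0\in\ft_1$ with $p_0$ regular. The equation
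\begin{equation}\label{Lie}
[\,p_0+u,\ q_0+V\,]=0,\qquad u,V\in T,
\end{equation}
defines a flux $V(u)$. A system \eqref{sys} is \emph{of Lie type} if it takes this form after an affine change of $u$ and the addition of a constant to $V$.
\end{definition}

Every $\sigma$-orbit of roots has four elements and contributes one dimension to each $\g_j$. Thus $n=\dim T=\dim\g_2$ is the number of orbits, and $\ad p_0\colon T\to\g_2$ is invertible. The speeds at $u=0$ are $\theta(q_0)/\theta(p_0)$, where $\theta$ runs over representatives of the orbits; they are distinct for generic $q_0$. A system of Lie type is Hamiltonian: take for $A$ the commutator and for $\phi$ the Killing form on $U=\g_2$. It has the Lax pair
\[
\Psi_x=zp\,\Psi,\qquad\Psi_t=zq\,\Psi .
\]

\begin{theorem}\label{main}
For a Hamiltonian system \eqref{sys} with distinct speeds the following conditions, each understood on some open set, are equivalent:
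\begin{enumerate}
\item[(a)] the system has a non-degenerate higher symmetry;
\item[(b)] it has non-degenerate higher symmetries of all odd orders $d\geq 3$;
\item[(c)] it has a conserved density $h(u)$ with non-degenerate Hessian;
\item[(d)] it is of Lie type.
\end{enumerate}
\end{theorem}

The admissible pairs are listed in Theorem \ref{list} of Section \ref{sec:class}. For real hyperbolic systems they correspond to Dynkin diagrams, and $n$ is the number of positive roots. Theorem \ref{non} shows that the two systems suspected in \cite{FPV2} to be non-integrable have no higher symmetries at all.

Commutativity equations in symmetric spaces are known as curved flats \cite{FP}. Their relation to non-diagonalisable systems of hydrodynamic type goes back to the work of Ferapontov on isoparametric hypersurfaces \cite{Fiso}, and the implication (d)$\Rightarrow$(b) uses the standard dressing method \cite{DS}. The main part of Theorem \ref{main} is (a)$\Rightarrow$(d), where the Lie algebra has to be constructed from a single symmetry. The proof, in Section \ref{sec:proof}, uses the symbolic method \cite{SW} and the principle of Zakharov and Schulman \cite{ZS} that scattering amplitudes of an integrable system vanish. The link between cancellation of poles in four-wave amplitudes and the Jacobi identity is familiar from affine Toda theory \cite{DP}.

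Our second result concerns bi-Hamiltonian structures. Compatible operators of orders one and three were found for the WDVV equations in dimensions three, four and five \cite{FGMN,PV,VaV,LOV}, and were conjectured in \cite{VaV} to exist in general. The third-order operator is known in every dimension \cite{OV}. For the oriented associativity equations a compatible pair is known in dimension three \cite{PS,PV2}. In Theorem \ref{bi} of Section \ref{sec:bi} we construct such a pair from any symmetric decomposition of a reductive Lie algebra whose odd part contains a regular semisimple element. This gives the following.

\begin{corollary}\label{wdvv}
In every dimension $r\ge3$, and for every metric $\eta$, the WDVV equations written as systems of conservation laws preserve a compatible pair formed by a local operator \eqref{P} and a non-degenerate first-order operator of Ferapontov type. The latter is local if $\eta_{11}=0$. The oriented associativity equations preserve a compatible pair formed by an operator \eqref{P} with $l\le r$ and a non-degenerate local first-order operator.
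\end{corollary}

\noindent\textbf{Remark.} Theorem \ref{main} also covers the nonlocal operators with $l=1$ studied in \cite{CFPV}, because distinct speeds force the tail to vanish. Indeed, the nonlocal part of $P$ is $-S\partial_x^{-1}S^{T}$ with $S=(wu_x)_x$. If the flow preserves $P$, then $S$ is a symmetry, so $w$ commutes with $\Lambda$. The leading term of the invariance condition says that $\Lambda$ is symmetric with respect to $g$. Hence $w$ is diagonal in a $g$-orthogonal basis. By \cite[Theorem 1]{CFPV} it is skew-symmetric, so $w=0$.

\section{Examples}
\label{sec:ex}

\noindent\textbf{Example 1.} Let $\fs$ be a simple Lie algebra with a Chevalley involution $\omega$, that is, an involution equal to $-1$ on a Cartan subalgebra. Put $\g=\fs\oplus\fs$ and $\sigma(a,b)=(\omega b,a)$. Projection to the second summand identifies $\g_1$ and $\g_2$ with the $(-1)$- and $(+1)$-eigenspaces of $\omega$, so \eqref{Lie} is an equation in $\fs$. Type $A_1$ gives a linear scalar equation. Type $A_2$ contains
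\[
u^1_t=u^2_x,\qquad u^2_t=u^3_x,\qquad u^3_t=\big((u^2)^2-u^1u^3\big)_x ,
\]
and type $A_{r-1}$ contains the WDVV equations in dimension $r$ (Section \ref{sec:bi}). Type $B_2$ contains the four-component system of \cite[Example 3]{FPV2}.

\medskip
\noindent\textbf{Example 2.} On $\CC^8$ with coordinates $x_1,y_1,\dots,x_4,y_4$ consider the six forms
\[
A^{ij}=dx_i\wedge dy_j+dx_j\wedge dy_i,\qquad 1\le i<j\le4 .
\]
They satisfy $A^{12}\wedge A^{34}+A^{13}\wedge A^{24}+A^{14}\wedge A^{23}=0$, which is \eqref{Bianchi}. Surfaces on which all $A^{ij}$ vanish are therefore governed by a six-component Hamiltonian system. The forms $A^{ij}$ are the components of the commutator $\g_1\times\g_1\to\g_2$ for the grading of $D_4$ in which the four outer nodes of the affine diagram have degree one and the central node has degree zero. This is case 2 below with $k=2$.

\section{Classification results}
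\label{sec:class}

\begin{theorem}\label{list}
The admissible pairs are the direct sums of the following ones:
\begin{enumerate}
\item the pairs of Example 1, for which $n$ is the number of positive roots of $\fs$;
\item one pair with $\g$ of type $D_{2k}$ for each $k\ge2$, for which $n=k(2k-1)$;
\item one pair with $\g$ of type $E_8$, for which $n=60$.
\end{enumerate}
If the speeds at $u=0$ are real and distinct, only summands of the first kind occur.
\end{theorem}

\begin{proof}
Since $\sigma^2=-1$ on $\ft$, the automorphism $\sigma^2$ preserves every simple ideal. Two ideals interchanged by $\sigma$ give case 1. So let $\g$ be simple, and let $w$ be the automorphism of the root system induced by $\sigma$. It is an orthogonal complex structure on the real span of the roots. The condition on restrictions to $\ft_1$ says that the plane spanned by a root $\theta$ and by $w\theta$ contains only four roots.

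The roots $\theta$ and $w\theta$ are orthogonal and of equal length, so the condition holds in the simply-laced case. It fails in types $B$ and $F_4$, where $\theta+w\theta$ is a root for short $\theta$. It fails in type $C$, where $(\theta+w\theta)/2$ is a root for long $\theta$. In types $A$, $E_6$, $G_2$, and in odd rank, $-1$ is not the square of an automorphism. This leaves $D_{2k}$ and $E_8$, whose roots are preserved by the standard complex structure on $\mathbb R^{2k}$ and $\mathbb R^8$.

Any lift $\sigma$ of $w$ satisfies $\sigma^4=1$, because $\sigma^2$ is a Chevalley involution. All lifts are conjugate under the maximal torus, since $w$ has no fixed vector. The automorphism groups of these root systems are reflection groups in which $w$ is regular of order four, so $w$ is unique up to conjugacy by \cite[Theorem 4.2]{Spr}.

In cases 2 and 3 any two roots are joined by a chain of triples of roots with zero sum. The members of such a triple lie in three different orbits. If the speeds are real and distinct, the ratios of the numbers $\theta(p_0)$ within each triple are real. This contradicts $(w\theta)(p_0)=\pm\ii\,\theta(p_0)$.
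\end{proof}

For instance, an integrable four-component system is of type $4A_1$, $A_2+A_1$ or $B_2$, and there is no indecomposable type with five components. The next result, proved in Section \ref{sec:non}, concerns the two Hamiltonian systems of \cite[Example 4]{FPV2}.

\begin{theorem}\label{non}
The system $u^1_t=u^2_x$, $u^2_t=u^3_x$, $u^3_t=u^4_x$, $u^4_t=v(u)_x$ with
\[
v=(u^2)^2-u^1u^3\qquad\text{or}\qquad v=(u^3)^2-u^2u^4+u^1
\]
has no nonzero higher symmetries, degenerate or not.
\end{theorem}

\section{Compatible operators of orders one and three}
\label{sec:bi}

In this section the speeds may coincide. Let $\g$ be a reductive Lie algebra with a non-degenerate invariant symmetric form $\langle\,,\rangle$. Let $\g^\pm$ be the eigenspaces of an involution preserving the form. Suppose that the centraliser of $p_0\in\g^-$ is a Cartan subalgebra $\ft=\ft^+\oplus\ft^-$, and let $T$ be a complement to $\ft^-$ in $\g^-$. Since $\g^-=[\g^+,p_0]\oplus\ft^-$, for small $u\in T$ we can write
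\[
p=p_0+u=\rho(u)s(u),\qquad \rho\in\exp\ad\g^+,\quad s\in\ft^- .
\]
Let $\pi\colon\g^-\to T$ be the projection along $\rho\ft^-$, and let $\psi=\ad p\colon T\to\g^+$. A star denotes the transpose, with $\g^\pm$ identified with their duals. For constant $e\in\g^-$ the element $q=e-\pi e$ commutes with $p$, and the equation $p_t=q_x$ reads
\begin{equation}\label{flow}
u_t=-(\pi e)_x .
\end{equation}

\begin{theorem}\label{bi}
The operators
\[
P=\partial_x\,(\psi^*\partial_x^{-1}\psi)^{-1}\,\partial_x,\qquad
B=\pi\pi^*\partial_x+\pi_x\pi^*-\pi_x\partial_x^{-1}\pi^*_x
\]
are Hamiltonian, compatible, and preserved by all flows \eqref{flow}. The operator $P$ has the form \eqref{P} with $l\le\dim\ft^+$ and Monge metric $\langle[p,du],[p,du]\rangle$. The leading coefficient of $B$ is non-degenerate.
\end{theorem}

Thus $B$ is a first-order operator of the type introduced by Ferapontov \cite{Fer}.

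\begin{proof}
We write $\partial=\partial_x$. The maps $\psi$ and $\pi^*$ are injective. Their images are the orthogonal complements of $\rho\ft^\pm$ in $\g^\pm$, on which the form is non-degenerate. Hence $g=\psi^*\psi$ and $\pi\pi^*$ are non-degenerate.

\smallskip
\noindent\emph{The form of $P$.} Let the columns of $\chi$ be the images under $\rho$ of an orthonormal basis of $\ft^+$. Since $\ft^+$ is abelian, $\chi^*\chi_x=0$. Therefore the operator $E=\partial-\partial\chi\partial^{-1}\chi^*\partial$ satisfies $\chi^*E=0$. Put $\bar\psi=g^{-1}\psi^*$, so that $\psi\bar\psi=1-\chi\chi^*$ and $\psi^*\chi=0$. Then
\[
(\psi^*\partial^{-1}\psi)(\bar\psi E\bar\psi^*)=\psi^*\partial^{-1}E\bar\psi^*=1 .
\]
Moreover,
\[
\bar\psi E\bar\psi^*=\bar\psi\,\partial\,\bar\psi^*+(\bar\psi\chi_x)\,\partial^{-1}(\bar\psi\chi_x)^* .
\]
This gives \eqref{P}.

\smallskip
\noindent\emph{The Jacobi identity.} We use \cite[Theorem 6.2]{DSK}: an invertible skew-adjoint rational matrix pseudodifferential operator $S$ is symplectic if and only if $S^{-1}$ is Hamiltonian. The symplectic identity, which expresses closedness, is linear in $S$. Its $(i,j,k)$ component involves only entries of $S$ with these indices, differentiated with respect to the fields with these indices. It therefore survives restriction to an affine subspace of the fields.

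Put $a=\ad p$. For $p$ ranging over all of $\g$, the operator $\partial-za$ is the affine Lie--Poisson operator. So $R_z=(\partial-za)^{-1}$ is symplectic for every $z\in\CC$. With $\iota\colon T\to\g$ the inclusion, the operator
\[
S_z=\iota^*(R_z-R_0)\iota=\sum_{j\ge1}z^{j}\,\iota^*(\partial^{-1}a)^j\partial^{-1}\iota
\]
is then rational and symplectic on $p_0+T$. The terms with odd $j$ vanish because $\g^+\perp\g^-$. On $\g^-$ we have $a=\psi\pi$, and hence
\[
a\partial^{-1}a=-\pi^*(\psi^*\partial^{-1}\psi)\pi=-\pi^*\partial P^{-1}\partial\,\pi .
\]
Also $\pi\iota=1$ and $B=\partial\pi\partial^{-1}\pi^*\partial$. It follows that
\begin{equation}\label{pencil}
S_z=-z^2P^{-1}+z^4P^{-1}BP^{-1}-\dots=-z^2(P+z^2B)^{-1}.
\end{equation}
Thus $P+z^2B$ is Hamiltonian for all $z\ne0$. The Jacobi identity is quadratic in $z^2$, so $P$ and $B$ are Hamiltonian and compatible.

\smallskip
\noindent\emph{Invariance.} The Lie derivative of a two-form $S$ along \eqref{flow} is $S_t+S\partial\Lambda-\Lambda^*\partial S$. Put $b=\ad q$. Differentiating $[p,q]=0$ gives $a\iota\Lambda=b\iota$. Furthermore,
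\[
(R_z)_t=z(bR_z-R_zb),\qquad R_z\partial=1+zR_za,\qquad\partial R_z=1+zaR_z .
\]
So the Lie derivative of $\iota^*R_z\iota$ is $\iota^*\iota\Lambda-\Lambda^*\iota^*\iota$, which does not depend on $z$. Hence $S_z$ is invariant, and by \eqref{pencil} so are $P$ and $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wdvv}]
Let $\mathcal F(t^1,\dots,t^r)$ satisfy $\mathcal F_{1ij}=\eta_{ij}$, with $\eta$ constant and non-degenerate. The WDVV equations say that the matrices $C_j=(\eta^{am}\mathcal F_{mbj})$ commute. These matrices are $\eta$-symmetric, and $C_j\epsilon_1=\epsilon_j$ in the standard basis $\epsilon_1,\dots,\epsilon_r$. In the usual conservative form \cite{FGMN,PV,OV} one sets $x=t^2$ and $p=C_2$, and takes as fields the $r(r-1)/2$ functions $\mathcal F_{2ij}$, $2\le i\le j$. The equations are $p_{t^j}=(C_j)_x$, where $C_j$ is found from $[p,C_j]=0$.

Take $\g=\mathfrak{gl}_r$ with the trace form, let $\g^-$ consist of the $\eta$-symmetric matrices, and let $T=\{X\in\g^-:X\epsilon_1=0\}$. Then $p$ ranges over a translate of $T$. A generic such $p$ has simple spectrum and cyclic vector $\epsilon_1$. To see this, choose an orthonormal basis in which $\epsilon_1$ has nonzero coordinates and the ratios of the coordinates of $\epsilon_2$ to those of $\epsilon_1$ are distinct; a generic one will do. The diagonal matrix of these ratios is an example.

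For such $p$ the centraliser consists of polynomials in $p$. Hence it lies in $\g^-$ and is complementary to $T$. If $e\in\g^-$ is constant and $e\epsilon_1=\epsilon_j$, then $C_j=e-\pi e$. So Theorem \ref{bi} applies, with $\ft^+=0$.

For the oriented associativity equations, $C_j=(\mathcal F^a_{bj})$ with $\mathcal F^a_{1b}=\delta^a_b$, and no symmetry is imposed. The same argument applies to $\g=\mathfrak{gl}_r\oplus\mathfrak{gl}_r$ with the involution exchanging the summands. Here $\g^\pm\simeq\mathfrak{gl}_r$ and $\dim\ft^+=r$.

In both cases $\pi_x$ vanishes on $T$ and on the identity matrix. So $\pi_x^*$ takes values in the traceless part of $T^\perp$, and the tail of $B$ vanishes if this space is isotropic. In the oriented case it consists of the matrices $\epsilon_1\otimes\varphi$ with $\varphi(\epsilon_1)=0$, and is isotropic. In the WDVV case it consists of the symmetric products of $\epsilon_1$ with vectors $v\perp\epsilon_1$. The trace form on it is proportional to $\eta_{11}\eta(v,v')$.
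\end{proof}

\section{From resonances to root systems: proof of Theorem \ref{main}}
\label{sec:proof}

Sections \ref{sec:frame}--\ref{sec:alg} prove (a)$\Rightarrow$(d), and Section \ref{sec:rest} proves the other implications. There is no summation over repeated indices, and $\lambda_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$.

\subsection{The eigenframe}
\label{sec:frame}

Let $\xi_\alpha(u)$ be eigenvectors of $\Lambda$, let $D_\alpha$ be the derivative along $\xi_\alpha$, and put $e_\alpha=A(p,\xi_\alpha)$. Differentiating \eqref{Apq} we get
\begin{equation}\label{dA}
A(p,\Lambda\xi)=A(q,\xi),\qquad\xi\in T,
\end{equation}
so $A(q,\xi_\alpha)=\lambda_\alpha e_\alpha$. Identity \eqref{Bianchi} for $p,q,\xi_\alpha,\xi_\beta$ shows that the $e_\alpha$ are orthogonal. We normalise them to be orthonormal.

Let $c^\gamma_{\alpha\beta}=\phi(A(\xi_\alpha,\xi_\beta),e_\gamma)$. Apply \eqref{Bianchi} to three distinct eigenvectors together with $p$, and then with $q$. This shows that the cyclic sums of $c^\gamma_{\alpha\beta}$ and of $\lambda_\gamma c^\gamma_{\alpha\beta}$ vanish. Hence
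\begin{equation}\label{Axi}
A(\xi_\alpha,\xi_\beta)=m_{\alpha\beta}e_\alpha-m_{\beta\alpha}e_\beta+\lambda_{\alpha\beta}\sum_\gamma\kappa_{\alpha\beta\gamma}e_\gamma,\qquad\alpha\ne\beta,
\end{equation}
where $\kappa$ is totally symmetric and vanishes when two indices coincide.

Write $V''(\xi_\alpha,\xi_\beta)=\sum_\gamma Q^\gamma_{\alpha\beta}\xi_\gamma$. The second derivative of \eqref{Apq} gives $Q^\gamma_{\alpha\beta}=\lambda_{\alpha\beta}c^\gamma_{\alpha\beta}$. Thus $Q^\gamma_{\alpha\alpha}=0$ for all $\gamma$, and for distinct indices
\begin{equation}\label{Q}
D_\alpha\lambda_\alpha=0,\qquad D_\beta\lambda_\alpha=Q^\alpha_{\alpha\beta}=\lambda_{\alpha\beta}m_{\alpha\beta},\qquad Q^\gamma_{\alpha\beta}=\lambda_{\alpha\beta}^2\kappa_{\alpha\beta\gamma}.
\end{equation}
The $\xi_\gamma$-component of $D_\beta\xi_\alpha$ is $Q^\gamma_{\alpha\beta}/\lambda_{\alpha\gamma}$. So the commutator of the vector fields $\xi_\alpha$ and $\xi_\beta$ has a nonzero $\xi_\gamma$-component exactly when $\kappa_{\alpha\beta\gamma}\ne0$.

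\subsection{Three-wave resonances}

Expand $X=V(u)_x$ and a higher symmetry $Y$ in Taylor series about a constant state. The linear terms of $[X,Y]=0$ say that $F$ commutes with $\Lambda$, so $F\xi_\alpha=f_\alpha\xi_\alpha$.

Evaluate the second differentials of $X$ and $Y$ on $\xi_\alpha e^{k_1x}$ and $\xi_\beta e^{k_2x}$, and take the coefficient of $\xi_\gamma e^{(k_1+k_2)x}$. We obtain homogeneous polynomials
\[
X^\gamma_{\alpha\beta}(k_1,k_2)=(k_1+k_2)Q^\gamma_{\alpha\beta},\qquad Y^\gamma_{\alpha\beta}(k_1,k_2)
\]
of degrees $1$ and $d$. Symbols with more lower indices are defined in the same way. To lower indices $\alpha_j$ and upper index $\gamma$ we attach
\[
\Delta_X=\sum_j\lambda_{\alpha_j}k_j-\lambda_\gamma\sum_jk_j,\qquad
\Delta_Y=\sum_jf_{\alpha_j}k_j^d-f_\gamma\Big(\sum_jk_j\Big)^d .
\]
The quadratic terms of $[X,Y]=0$ are
\begin{equation}\label{quad}
\Delta_X\,Y^\gamma_{\alpha\beta}=\Delta_Y\,X^\gamma_{\alpha\beta}.
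\end{equation}

First take $\gamma=\alpha\neq\beta$, divide by $k_2$ and set $k_2=0$. Since $Y^\alpha_{\alpha\beta}(k_1,0)=k_1^dD_\beta f_\alpha$, we find
\begin{equation}\label{Df}
D_\beta f_\alpha=d\,m_{\alpha\beta}f_\alpha .
\end{equation}
Next take distinct indices and $k_1=\lambda_{\beta\gamma}$, $k_2=\lambda_{\gamma\alpha}$, so that $\Delta_X=0$. This gives
\begin{equation}\label{Fermat}
f_\alpha\lambda_{\beta\gamma}^d+f_\beta\lambda_{\gamma\alpha}^d=f_\gamma\lambda_{\beta\alpha}^d\qquad\text{if }\kappa_{\alpha\beta\gamma}\ne0 .
\end{equation}
For even $d$, the three cyclic versions of \eqref{Fermat} imply $f_\alpha=f_\beta=f_\gamma=0$.

Until the end of Section \ref{sec:alg} we assume that $Y$ is non-degenerate. Thus $d$ is odd unless $\kappa\equiv0$. We put the origin at a point where $\det F\neq0$ and arrange that $V(0)=0$. Set $s_\alpha=f_\alpha^{-1/d}$. By \eqref{Df},
\begin{equation}\label{Ds}
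D_\beta s_\alpha=-m_{\alpha\beta}s_\alpha ,
\end{equation}
and for $\beta=\alpha$ we take this as the definition of $m_{\alpha\alpha}$.

\begin{lemma}\label{const}
If $\kappa_{\alpha\beta\gamma}(0)\ne0$, then the ratios of $\lambda_{\beta\gamma}/s_\alpha$, $\lambda_{\gamma\alpha}/s_\beta$, $\lambda_{\alpha\beta}/s_\gamma$ are constant.
\end{lemma}

\begin{proof}
Let $y_\alpha,y_\beta,y_\gamma$ be these three functions divided by the last one, so $y_\gamma=1$. Put $\vartheta_\alpha=s_\alpha(1,\lambda_\alpha)\in\CC^2$. Then
\[
y_\alpha\vartheta_\alpha+y_\beta\vartheta_\beta+\vartheta_\gamma=0,\qquad y_\alpha^d+y_\beta^d+1=0,
\]
where the second relation is \eqref{Fermat}. By \eqref{Q} and \eqref{Ds}, $D_\delta\vartheta_\alpha=-m_{\alpha\delta}s_\alpha(1,\lambda_\delta)$ for every $\delta$. Differentiating the two relations we obtain
\begin{equation}\label{dy}
(D_\delta y_\alpha)\Big(\vartheta_\alpha-\frac{y_\alpha^{d-1}}{y_\beta^{d-1}}\vartheta_\beta\Big)=\frac{s_\gamma}{\lambda_{\alpha\beta}}\,\Theta_\delta\cdot(1,\lambda_\delta),
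\end{equation}
where $\Theta_\delta=\lambda_{\beta\gamma}m_{\alpha\delta}+\lambda_{\gamma\alpha}m_{\beta\delta}+\lambda_{\alpha\beta}m_{\gamma\delta}$. The vector in brackets is nonzero and independent of $\delta$. As the speeds are distinct, at each point $D_\delta y_\alpha\ne0$ for at most one $\delta$.

Suppose there is such a $\delta$ on an open set. The other eigenvectors are then tangent to the level sets of $y_\alpha$, so their commutators have no $\xi_\delta$-component. Hence all components of $\kappa$ with an index $\delta$ vanish there. In particular $\delta\notin\{\alpha,\beta,\gamma\}$. By \eqref{Axi}, identity \eqref{Bianchi} for $\xi_\alpha,\xi_\beta,\xi_\gamma,\xi_\delta$ now reduces to $\kappa_{\alpha\beta\gamma}\Theta_\delta=0$. This contradicts \eqref{dy}. So $y_\alpha$ is constant, and therefore so is $y_\beta$.
\end{proof}

From here on all coefficients are evaluated at $u=0$. Let $L_\alpha$ be the set of vectors $\theta=k_\theta(1,\lambda_\alpha)\in\CC^2$ with $k_\theta\ne0$, and let $\Omega=\bigcup_\alpha L_\alpha$. The roots of our Lie algebra will form a finite subset of $\Omega$. For $\theta\in L_\alpha$ and $\eta\in L_\beta$ put
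\[
\theta\wedge\eta=k_\theta k_\eta\lambda_{\alpha\beta},\qquad
N(\theta,\eta)=\begin{cases}\kappa_{\alpha\beta\gamma}\;\theta\wedge\eta&\text{if }\theta+\eta\in L_\gamma,\\0&\text{if }\theta+\eta\notin\Omega.\end{cases}
\]
The form $\wedge$ is bilinear and skew-symmetric on $\CC^2$. The function $N$ is skew-symmetric, and
\begin{equation}\label{N}
N(z\theta,z\eta)=z^2N(\theta,\eta),\qquad N(\theta,\eta)=N(\eta,\zeta)\ \text{ if }\ \theta+\eta+\zeta=0 .
\end{equation}

A \emph{triangle} is a triple $\theta,\eta,\zeta\in\Omega$ with zero sum and $N(\theta,\eta)\ne0$. A function on $\Omega$ is \emph{additive} if it is odd and sums to zero over each triangle. We call $L_\alpha$ \emph{interacting} if it meets a triangle.

In a triangle with vertices on $L_\alpha,L_\beta,L_\gamma$, the three numbers $k$ are proportional to $y_\alpha s_\alpha$, $y_\beta s_\beta$, $y_\gamma s_\gamma$. By Lemma \ref{const}, the relation $y_\alpha s_\alpha+y_\beta s_\beta+y_\gamma s_\gamma=0$ holds identically in $u$ with constant coefficients. So for every linear differential operator $\mathcal D$ in $u$,
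\begin{equation}\label{add}
\text{the function}\quad\eta\mapsto k_\eta\,\frac{\mathcal Ds_\beta}{s_\beta},\quad\eta\in L_\beta,\quad\text{is additive on }\Omega.
\end{equation}

\subsection{Four-wave resonances}

\begin{lemma}\label{four}
Let $\theta_1,\dots,\theta_4\in\Omega$ have zero sum, and suppose that no two of them are opposite. Then
\[
\Pf:=N(\theta_1,\theta_2)N(\theta_3,\theta_4)+N(\theta_2,\theta_3)N(\theta_1,\theta_4)+N(\theta_3,\theta_1)N(\theta_2,\theta_4)=0 .
\]
\end{lemma}

\begin{proof}
We may assume $\kappa\ne0$, so $d\ge3$ is odd. Let $\theta_j\in L_{\alpha_j}$ and $k_j=k_{\theta_j}$. The expression $\Pf$ is totally skew-symmetric, and it vanishes if all the $\alpha_j$ are equal. Otherwise the hypotheses allow at most one coincidence among the $\alpha_j$.

Put $Z^\gamma_{\alpha\beta}=Y^\gamma_{\alpha\beta}/\Delta_Y$, a rational function of $k_1/k_2$. By \eqref{quad}, $X^\gamma_{\alpha\beta}=\Delta_XZ^\gamma_{\alpha\beta}$. Define
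\[
a_X=X^{\alpha_4}_{\alpha_1\alpha_2\alpha_3}(k_1,k_2,k_3)+\sum_{\mathrm{cyc}(123)}\sum_\gamma X^{\alpha_4}_{\gamma\alpha_3}(k_1+k_2,k_3)\,Z^\gamma_{\alpha_1\alpha_2}(k_1,k_2),
\]
and define $a_Y$ by replacing $X$ with $Y$. The cubic terms of $[X,Y]=0$ are
\[
\Delta_XY^{\alpha_4}_{\alpha_1\alpha_2\alpha_3}-\Delta_YX^{\alpha_4}_{\alpha_1\alpha_2\alpha_3}+\sum_{\mathrm{cyc}(123)}\sum_\gamma\big(Y^{\alpha_4}_{\gamma\alpha_3}X^\gamma_{\alpha_1\alpha_2}-X^{\alpha_4}_{\gamma\alpha_3}Y^\gamma_{\alpha_1\alpha_2}\big)=0 .
\]
Each cubic $\Delta$ is the sum of the $\Delta$'s attached to the two quadratic factors. So this identity can be rewritten as
\begin{equation}\label{cubic}
\Delta_Y\,a_X=\Delta_X\,a_Y .
\end{equation}

We restrict \eqref{cubic} to the plane $\Pi=\{\Delta_X=0\}\subset\CC^3$, which parametrises quadruples with zero sum on the given lines. On $\Pi$ we have $\Delta_Y=\sum_{j=1}^4f_{\alpha_j}k_j^d$, and this is not identically zero. Indeed, the $d$-th powers of up to four pairwise non-proportional linear forms are linearly independent. If the $\alpha_j$ are distinct, the four $k_j$ are such forms. If, say, $\alpha_1=\alpha_2$, then $k_1,k_2$ are coordinates on $\Pi$, and $k_3,k_4$ are multiples of $k_1+k_2$.

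We shall compare poles along the line $k_j(1+\varepsilon x_j)$, $j=1,2,3$, where
\[
x_1-x_2=\theta_3\wedge\theta_4,\qquad x_2-x_3=\theta_1\wedge\theta_4,\qquad x_3-x_1=\theta_2\wedge\theta_4 .
\]
This line lies in $\Pi$ because $\sum_j x_j\,\theta_j\wedge\theta_4=0$.

Suppose $\alpha_1\ne\alpha_2$ and $\alpha_3\ne\alpha_4$. Then $Z^\gamma_{\alpha_1\alpha_2}=X^\gamma_{\alpha_1\alpha_2}/\Delta_X$ can have a pole at $\varepsilon=0$ only if $\theta_1+\theta_2\in L_\gamma$. In that case $\gamma$ differs from all the $\alpha_j$, and \eqref{Q} gives, with $k=k_1+k_2$,
\begin{align}
Z^\gamma_{\alpha_1\alpha_2}&=\Big(\frac{k}{k_1k_2}\Big)^2\frac{N(\theta_1,\theta_2)}{\varepsilon(x_1-x_2)}+O(1),\label{res}\\
X^{\alpha_4}_{\gamma\alpha_3}&=-\frac{k_4}{(kk_3)^2}\,N(\theta_3,\theta_4)\;\theta_3\wedge\theta_4+O(\varepsilon).\label{res2}
\end{align}
The product has residue $-K\,N(\theta_1,\theta_2)N(\theta_3,\theta_4)$, where $K=k_4/(k_1k_2k_3)^2$. The same holds after cyclic permutations of $1,2,3$.

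\smallskip
\noindent\textbf{Case 1: the $\alpha_j$ are distinct.} The ratios of $k_1,k_2,k_3$ are non-constant on $\Pi$, so $a_X$ and $a_Y$ restrict to rational functions on $\Pi$. By \eqref{cubic}, $a_X=0$ there. Its residue is $-K\Pf$, so $\Pf=0$.

\smallskip
\noindent\textbf{Case 2: $\alpha_1=\alpha_2=\alpha$.} Again $a_X=0$ on $\Pi$. The only new term is $X^{\alpha_4}_{\alpha\alpha_3}Z^\alpha_{\alpha\alpha}$. If $\kappa_{\alpha\alpha_3\alpha_4}=0$ it is absent, and $\Pf=0$.

Assume that $\kappa_{\alpha\alpha_3\alpha_4}\ne0$. Any two non-opposite vectors of $L_\alpha$ can serve as $\theta_1,\theta_2$. So $Z^\alpha_{\alpha\alpha}$ has at most simple poles where $k_1k_2(k_1+k_2)\ne0$. Define $\nu(\theta_1,\theta_2)$ by formula \eqref{res} for $Z^\alpha_{\alpha\alpha}$, with $\nu$ in place of $N$. It is homogeneous of degree two. For every quadruple in Case 2 with this $\alpha$ we obtain
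\begin{equation}\label{nu1}
\Pf+\nu(\theta_1,\theta_2)N(\theta_3,\theta_4)=0 .
\end{equation}
It remains to show that $\nu=0$.

First we derive a symmetry of $\nu$. Consider a quadruple with $\alpha_3=\alpha_4=\alpha$ and $\kappa_{\alpha_1\alpha_2\alpha}\neq0$. Now $Z^\alpha_{\alpha_1\alpha_2}=kQ^\alpha_{\alpha_1\alpha_2}/\Delta_X$ is singular along the whole of $\Pi$, and it is the only such factor. It occurs in $a_Y$, but not in $a_X$, since $X^\alpha_{\alpha\alpha}=0$. By \eqref{Fermat}, $\Delta_Y=f_\alpha(k^d+k_3^d-(k+k_3)^d)$ on $\Pi$. So \eqref{cubic} becomes
\[
a_X=Z^\alpha_{\alpha\alpha}(k,k_3)\,k\,Q^\alpha_{\alpha_1\alpha_2}\qquad\text{on }\Pi .
\]
Here $x_1=x_2$ and $x_1-x_3=(k_4/k)\,\theta_1\wedge\theta_2$. Taking residues we get
\begin{equation}\label{nu2}
-K\Pf=K\,N(\theta_1,\theta_2)\,\nu(\theta_1+\theta_2,\theta_3).
\end{equation}
Let $a,b,c\in L_\alpha$ have zero sum, and write $c=\eta+\zeta$ with $N(\eta,\zeta)\ne0$. Compare \eqref{nu1} for $(a,b,\eta,\zeta)$ with \eqref{nu2} for $(\eta,\zeta,a,b)$. The two Pfaffians are equal, so
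\begin{equation}\label{nu3}
\nu(a,b)=\nu(c,a).
\end{equation}

Now suppose that $\nu(a,b)\ne0$, and write $a=z(a+b)$. Fix an affine line $\ell\subset\CC^2$ parallel to $L_\alpha$ and not passing through $0$. Let $\Sigma$ be the set of $\theta\in L_\alpha$ such that $N(\theta,\eta)\ne0$ for some $\eta\in\ell\cap\Omega$. It is non-empty since $L_\alpha$ is interacting. It is finite since both $\eta$ and $\eta+\theta$ lie in the finite set $\ell\cap\Omega$.

For such $\theta,\eta$, formula \eqref{nu1} shows that $\Pf\ne0$ for the quadruple $(z\theta,(1-z)\theta,\eta,-\theta-\eta)$. So one of the last two terms of $\Pf$ is nonzero. By \eqref{N}, either term gives $z\theta\in\Sigma$ and $(1-z)\theta\in\Sigma$. As $\Sigma$ is finite, $|z|=|1-z|=1$. Hence $b=\omega a$ and $c=\omega^2a$ for a primitive cube root of unity $\omega$. Homogeneity gives $\nu(c,a)=\omega^4\nu(a,b)$, which contradicts \eqref{nu3}.
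\end{proof}

\subsection{The scalar product}

Define a function $(\theta,\eta)$ on $\Omega\times\Omega$ by
\[
(\theta,\eta)=N(\theta,\eta)^2-N(\theta,-\eta)^2\qquad\text{for }\eta\ne\pm\theta .
\]
For $\theta\in L_\alpha$ put $(\theta,-\theta)=-(\theta,\theta)$, where
\[
(\theta,\theta)=\begin{cases}-\frac12k_\theta^4\,D_\alpha^2s_\alpha/s_\alpha&\text{if $L_\alpha$ is interacting},\\ k_\theta^4&\text{otherwise.}\end{cases}
\]
This function is symmetric and odd in each argument, and $(z\theta,z\eta)=z^4(\theta,\eta)$. For fixed $\theta$ the function $H_\theta=(\theta,\cdot)$ has finite support, because $\theta$ belongs to finitely many triangles.

Consider the anticommutative algebra spanned by all odd functions $H$ on $\Omega$ and by symbols $E_\theta$, $\theta\in\Omega$, with the products
\begin{equation}\label{br}
\begin{gathered}
{}[H,H']=0,\qquad[H,E_\theta]=H(\theta)E_\theta,\qquad[E_\theta,E_{-\theta}]=H_\theta,\\
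[E_\theta,E_\eta]=N(\theta,\eta)E_{\theta+\eta}\quad\text{for }\eta\ne-\theta .
\end{gathered}
\end{equation}
Let $J(a,b,c)=[[a,b],c]+[[b,c],a]+[[c,a],b]$. Then
\begin{equation}\label{J}
J(E_\theta,E_\eta,E_\zeta)=0\qquad\text{whenever }\theta+\eta+\zeta\ne0 .
\end{equation}
If two of $\theta,\eta,\zeta$ are opposite, this follows from the definition of $(\,,)$ and \eqref{N}. Otherwise it follows from Lemma \ref{four}.

\begin{lemma}\label{additive}
Every function $H_\theta$ is additive.
\end{lemma}

\begin{proof}
Any four elements of an anticommutative algebra satisfy an identity of the form
\[
\sum_{i}\pm[a_i,J(a_j,a_k,a_m)]+\sum_{i<j}\pm J([a_i,a_j],a_k,a_m)=0,
\]
where $\{i,j,k,m\}=\{1,2,3,4\}$ and the signs are those of the Chevalley--Eilenberg differential. Apply it to $E_\theta,E_{-\theta},E_\eta,E_\zeta$, where $N(\eta,\zeta)\ne0$ and $\pm\theta\notin\{\eta,\zeta,\eta+\zeta\}$. By \eqref{J} nine of the ten terms vanish, leaving $J(H_\theta,E_\eta,E_\zeta)=0$. So $H_\theta$ sums to zero over every triangle that contains neither $\theta$ nor $-\theta$.

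To treat the remaining triangles we compute $D_\alpha^2s_\beta$, where $L_\alpha$ is interacting and $\beta\ne\alpha$. On the straight line $u=\varepsilon\xi_\alpha(0)$, equation \eqref{Apq} is solved by $V=\varepsilon\lambda_\alpha\xi_\alpha(0)$. Along it $\lambda_\alpha$, $\xi_\alpha$ and $q-\lambda_\alpha p$ are constant, so it is an integral curve of $\xi_\alpha$. By \eqref{Q} and \eqref{Ds}, $s_\beta$ is a constant multiple of $1/\lambda_{\beta\alpha}$ on this line.

In the bases $\xi_\beta(0)$, $e_\beta(0)$, equation \eqref{dA} reads
\[
(1+\varepsilon C)(\Lambda(\varepsilon)-\lambda_\alpha)=\Lambda(0)-\lambda_\alpha,\qquad C^\gamma_\beta=c^\gamma_{\alpha\beta}.
\]
So the functions $1/\lambda_{\beta\alpha}$ are the eigenvalues of the pencil $(\Lambda(0)-\lambda_\alpha)^{-1}(1+\varepsilon C)$ on $T/\CC\xi_\alpha$. The second-order perturbation formula for a simple eigenvalue gives
\[
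\frac{D_\alpha^2s_\beta}{s_\beta}=2\sum_{\gamma\ne\alpha,\beta}\kappa_{\alpha\beta\gamma}^2\lambda_{\alpha\beta}^2\frac{\lambda_{\alpha\gamma}}{\lambda_{\beta\gamma}} .
\]
Given $\eta\in L_\beta$ and $\gamma\ne\alpha,\beta$, there is a unique $\theta'\in L_\alpha$ with $\theta'+\eta\in L_\gamma$, and $\lambda_{\alpha\gamma}/\lambda_{\beta\gamma}=-k_\eta/k_{\theta'}$. Therefore
\[
k_\eta\frac{D_\alpha^2s_\beta}{s_\beta}=-2\sum_{\theta'\in L_\alpha}\frac{N(\theta',\eta)^2}{k_{\theta'}^3}=-\sum_{\theta'\in L_\alpha}\frac{H_{\theta'}(\eta)}{k_{\theta'}^3}.
\]
The two outer expressions also agree for $\beta=\alpha$, by the definition of $(\theta,\theta)$.

By \eqref{add}, the left-hand side is an additive function of $\eta$. Sum it over a triangle containing $\theta\in L_\alpha$. On the right, the terms with $\theta'\ne\pm\theta$ give zero by the first paragraph. The two terms with $\theta'=\pm\theta$ are equal, so each gives zero as well.
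\end{proof}

Divide $\Omega$ into \emph{classes} by the equivalence relation generated by $\theta\sim-\theta$ and by membership in a common triangle. Multiplication by $\CC^*$ permutes the classes.

\begin{lemma}\label{finite}
We have $(\theta,\theta)\ne0$ for all $\theta\in\Omega$. Every class is finite. If $z\theta\sim\theta$, then $z^4=1$.
\end{lemma}

\begin{proof}
On a non-interacting line the classes are $\{\pm\theta\}$ and there is nothing to prove. Let $N(\theta,\eta)\ne0$. Include $\eta$ in a maximal string $\eta_j=\eta_0+j\theta$, $0\le j\le m$, such that $a_j=N(\theta,\eta_j)^2\ne0$ for $j<m$. The string is finite because it lies on an affine line not passing through $0$. With $a_{-1}=a_m=0$ we have $(\theta,\eta_j)=a_j-a_{j-1}$. By Lemma \ref{additive} the second difference of $a_j$ equals $(\theta,\theta)$, so
\[
a_j=-\tfrac12(\theta,\theta)(j+1)(m-j).
\]
Thus $(\theta,\theta)$ is a negative rational multiple of $N(\theta,\eta)^2$. In particular it is nonzero. By symmetry, $(\eta,\eta)/(\theta,\theta)$ is a positive rational number, and the same is then true whenever $\eta\sim\theta$.

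Join two elements of a class by an edge if they are not orthogonal. Each vertex has finitely many neighbours. The graph is connected, since by additivity each vertex of a triangle is joined to at least one of the other two.

Suppose that $a,b,c,e$ is a shortest path from $a$ to $e$. Then $c\ne\pm b$, and $(b,c)\ne0$ implies $N(\pm b,c)\ne0$ for a suitable sign. So $c'=c\pm b$ lies in the class. By additivity,
\[
(a,c')=\pm(a,b)\ne0,\qquad(e,c')=(e,c)\ne0,
\]
which gives a shorter path. Hence the graph has diameter at most two, and so it is finite.

If $z\theta\sim\theta$, then multiplication by $z$ preserves a finite class, so $z$ is a root of unity. Also $z^4=(z\theta,z\theta)/(\theta,\theta)$ is positive. Hence $z^4=1$.
\end{proof}

\subsection{The graded Lie algebra}
\label{sec:alg}

Choose one class from each $\CC^*$-orbit of classes. Let $\Phi$ be the union of the chosen classes and of their multiples by $\ii$. By Lemma \ref{finite}, each $\Phi\cap L_\alpha$ has the form $\{\pm\theta,\pm\ii\theta\}$. A triangle that meets $\Phi$ lies in $\Phi$. Let $\ft$ be the space of additive functions on $\Phi$, and put
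\[
\g=\ft\oplus\bigoplus_{\theta\in\Phi}\CC E_\theta
\]
with the brackets \eqref{br}. By Lemma \ref{additive}, $H_\theta\in\ft$.

The Jacobi identities involving $\ft$ follow from additivity. Those for three $E$'s follow from \eqref{J}, except when $\theta+\eta+\zeta=0$. In that case $J=N(\theta,\eta)(H_\theta+H_\eta+H_\zeta)$, which vanishes by Lemma \ref{additive} and the symmetry of $(\,,)$. Thus $\g$ is a Lie algebra.

The two coordinate functions on $\CC^2$ belong to $\ft$, so the $E_\theta$ have distinct nonzero weights. An ideal is therefore spanned by a subspace of $\ft$ and some of the $E_\theta$. An abelian ideal contains no $E_\theta$, because it would contain $H_\theta$, and $[H_\theta,E_\theta]\ne0$. It then contains no nonzero $H\in\ft$ either. So $\g$ is semisimple, with Cartan subalgebra $\ft$ and roots indexed by $\Phi$.

Define
\[
\sigma E_\theta=-E_{-\ii\theta},\qquad(\sigma H)(\theta)=H(\ii\theta).
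\]
Since $N$ and $(\,,)$ are homogeneous of degrees two and four, $\sigma$ is an automorphism. We have $\sigma^4=1$, and $\sigma^2=-1$ on $\ft$. The orbits of roots are the sets $\Phi\cap L_\alpha$. The two coordinate functions lie in $\ft_1$, and different orbits have non-proportional restrictions to their span. So $(\g,\sigma)$ is admissible.

By \eqref{add} and \eqref{Ds}, the function $\mu_\beta(\theta)=-m_{\alpha\beta}k_\theta$, $\theta\in\Phi\cap L_\alpha$, belongs to $\ft_1$. Define linear maps $W\to\g_1$ and $U\to\g_2$ by sending $p_0,q_0$ to the first and second coordinate functions, and
\[
\xi_\alpha\mapsto\mu_\alpha+\sum_{\theta\in\Phi\cap L_\alpha}k_\theta^{-1}E_\theta,\qquad e_\alpha\mapsto\sum_{\theta\in\Phi\cap L_\alpha}E_\theta .
\]
The second map is an isomorphism, and the first maps $T$ isomorphically onto a complement to $\ft_1$. Denote the images by the same letters. From \eqref{br},
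\begin{gather*}
[p_0,q_0]=0,\qquad[p_0,\xi_\alpha]=e_\alpha,\qquad[q_0,\xi_\alpha]=\lambda_\alpha e_\alpha,\\
[\xi_\alpha,\xi_\beta]=m_{\alpha\beta}e_\alpha-m_{\beta\alpha}e_\beta+\lambda_{\alpha\beta}\sum_\gamma\kappa_{\alpha\beta\gamma}e_\gamma .
\end{gather*}
For the last sum, note that if $\kappa_{\alpha\beta\gamma}\ne0$, then each element of $\Phi\cap L_\gamma$ is uniquely a sum of elements of $\Phi\cap L_\alpha$ and $\Phi\cap L_\beta$.

Comparing with \eqref{Axi}, we see that $A$ and the commutator agree on a basis of $W$. Since $A$ is constant, \eqref{Apq} coincides with \eqref{Lie} for all $u$. This proves (a)$\Rightarrow$(d).

\subsection{The remaining implications}
\label{sec:rest}

The implication (b)$\Rightarrow$(a) is trivial. If $h(u)$ is a conserved density, then $P$ maps its variational derivative to a symmetry, of order three and with $F=g^{-1}h''$. So (c)$\Rightarrow$(a).

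Assume (d). Near $u=0$ write $p=\rho(u)s(u)$ with $\rho\in\exp\ad\g_0$, $\rho(0)=1$ and $s\in\ft_1$. Both $\ft_1$ and $\ft_3=\ft\cap\g_3$ contain regular elements, since a root cannot be an eigenvector of $\sigma$ with eigenvalue $\pm\ii$.

For $H\in\ft$ there is a series $M=\sum_{j\ge0}M_jz^{-j}$, whose coefficients are differential polynomials of degree $j$, such that
\[
M_x=z[p,M],\qquad M_0=\rho H .
\]
Indeed, conjugation by $\rho$ turns $\partial_x-zp$ into $\partial_x-zs+\rho^{-1}\rho_x$. Since $s$ is regular, a further conjugation by $\exp\ad\sum_{j\ge1}U_jz^{-j}$, with $\deg U_j=j$, makes all coefficients $\ft$-valued \cite{DS}. The resulting operator commutes with $H$.

A solution of $M_x=z[p,M]$ whose coefficients all have positive degree is zero. For its leading coefficient has the form $\rho H'$ with $H'$ valued in $\ft$, and the $\rho\ft$-component of the next equation gives $H'_x=0$. Applying this to $M_t-z[q,M]$ we obtain $M_t=z[q,M]$. Applying it to the graded components of $M$, we see that $H\in\ft_a$ implies $M_j\in\g_{a-j}$.

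Let $j\ge2$ be even and take a regular $H\in\ft_{j+1}$, with the index read modulo $4$. Then $M_j\in\g_1$. The equation
\begin{equation}\label{lin}
[b_x,q]+[p,b_t]=0
\end{equation}
holds for $b=M_j$, because $(M_j)_x=[p,M_{j+1}]$, $(M_j)_t=[q,M_{j+1}]$ and $[p,q]=0$. It also holds for every $b$ that commutes with $p$ and $q$, because $p_t=q_x$. So it holds for $b=\pi M_j$, where $\pi\colon\g_1\to T$ is the projection along $\rho\ft_1$. For $T$-valued $b$, equation \eqref{lin} means $b_t=\Lambda b_x$. Hence $Y=(\pi M_j)_x$ is a symmetry of order $j+1$.

At $u=0$ the differential $dM_0$ multiplies the root components of $du$ by $\theta(H)/\theta(p_0)$. By the recursion $(M_i)_x=[p,M_{i+1}]$, the eigenvalues of the leading coefficient of $Y$ are $\theta(H)/\theta(p_0)^{j+1}\ne0$. This proves (b).

Finally, take a regular $H\in\ft_3$ and put $h=\langle p,M_0\rangle$, using the Killing form. Since $dM_0$ is orthogonal to $\rho\ft$, we have $dh=\langle du,M_0\rangle$ and $h_t=\langle q,M_0\rangle_x$. The Hessian of $h$ is $\langle du,dM_0\rangle$. At $u=0$ the map $dM_0$ is an isomorphism of $T$ onto the annihilator of $\ft_1$ in $\g_3$, and this space is dual to $T$. This proves (c), and Theorem \ref{main} follows.

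\subsection{Systems without symmetries: proof of Theorem \ref{non}}
\label{sec:non}

The characteristic polynomials of the two systems are
\[
\lambda^4+u^1\lambda^2-2u^2\lambda+u^3,\qquad\lambda^4+u^2\lambda^3-2u^3\lambda^2+u^4\lambda-1 .
\]
In both cases the speeds are generically distinct and their cross-ratio is not constant. The eigenvectors are proportional to $(1,\lambda_\alpha,\lambda_\alpha^2,\lambda_\alpha^3)$. On two such vectors $V''$ equals $(0,0,0,1)$ times $-\lambda_{\alpha\beta}^2$ for the first system, and times $-\lambda_\alpha\lambda_\beta\lambda_{\alpha\beta}^2$ for the second. The vector $(0,0,0,1)$ has a nonzero component along every eigenvector. Hence all four coefficients $\kappa_{\alpha\beta\gamma}$ are nonzero.

Let $Y$ be a higher symmetry. If $d$ is even, \eqref{Fermat} gives $F=0$. If $d$ is odd, the four relations \eqref{Fermat} form a linear system for $f_1,\dots,f_4$ with a skew-symmetric matrix. Its Pfaffian is
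\[
(\lambda_{12}\lambda_{34})^d+(\lambda_{23}\lambda_{14})^d+(\lambda_{31}\lambda_{24})^d .
\]
This vanishes for only finitely many values of the cross-ratio, so again $F=0$.

Suppose that $Y\ne0$. Its Taylor expansion about a generic constant state starts with terms of some order $j\ge2$. Their symbols are annihilated by $\Delta_X$, so only the symbols $Y^\alpha_{\alpha\dots\alpha}$ can be nonzero. Take distinct $\alpha,\beta,\gamma$. The terms of order $j+1$ in $[X,Y]=0$ with upper index $\alpha$ and lower indices $\beta,\gamma,\alpha,\dots,\alpha$ are
\[
\Delta_XY^\alpha_{\beta\gamma\alpha\dots\alpha}+(k_1+k_2)\,Q^\alpha_{\beta\gamma}\,Y^\alpha_{\alpha\dots\alpha}(k_1+k_2,k_3,\dots,k_{j+1})=0 .
\]
On the hyperplane $\Delta_X=0$ the arguments of the last symbol are independent. So that symbol vanishes for every $\alpha$, a contradiction. \qed

\section{Concluding remarks}

\begin{itemize}
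\item The systems in cases 2 and 3 of Theorem \ref{list} are bi-Hamiltonian too. For a $\mathbb Z_4$-grading only the powers $z^{4j+2}$ survive in $S_z$. The computation leading to \eqref{pencil} then gives the pencil $P+z^4B$, where
\[
B=\partial_x\,\pi\,\partial_x^{-1}(\ad p)\,\partial_x^{-1}(\ad p)\,\partial_x^{-1}\pi^*\partial_x
\]
is homogeneous of degree $-1$.

\item Theorem \ref{main} assumes a symmetry with non-degenerate leading coefficient. We do not know whether any nonzero higher symmetry suffices when the nonzero coefficients $\kappa_{\alpha\beta\gamma}$ connect all the indices.

\item The classification for coinciding speeds remains open. The oriented associativity equations show that operators \eqref{P} with longer nonlocal tails have to be included in that problem.
\end{itemize}

\end{document}
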